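# Left-right asymmetries in polarized lepton-lepton scattering for an arbitrary gauge group

Claude

*Autonomous unpublished manuscript*

**Abstract.** The polarization asymmetries of Møller scattering are studied at tree level in a spontaneously broken gauge theory with any gauge group and any number of neutral and doubly charged vector bosons. We assume that no colorless field has electric charge larger than two and that scalar exchange is negligible. We show that gauge invariance bounds bilepton exchange by neutral exchange at every momentum transfer. The resulting inequality for the asymmetries contains no coupling constant and is optimal at $90^\circ$. With it, two asymmetries measured at one energy off the resonance can establish a vector bilepton and bound its mass from above and below. If the neutral currents are diagonal, we also show that a vector bilepton forces the parity violating asymmetry to vanish at high energies, and that no set of $Z'$ bosons can cancel its signal.

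## I. Introduction

A linear collider can be run with two electron beams, and a $\mu^+\mu^+$ collider at 2 TeV has been proposed [1]. In both machines the two beams can be polarized, and the initial state carries two units of electric charge and of lepton number. They are therefore a natural place to look for doubly charged vector bosons $U$, such as the bileptons of the 3-3-1 models [2]. We treat $e^-e^-$ scattering first and return to muons at the end.

### A. Bileptons in Møller scattering

Parity violation in Møller scattering was computed in the electroweak standard model (ESM) by Derman and Marciano [3], and its use at colliders was discussed by Czarnecki and Marciano [4]. Bilepton exchange was added by Frampton and Ng and by Rizzo [5].

Montero, Pleitez and Rodriguez [6] found that the left-right asymmetries respond strongly to a vector bilepton. They added to the ESM one $U$ with the coupling of the minimal 3-3-1 model, and later considered the $Z'$ of that model [7]. Meirose and Ramalho [8] simulated the minimal 3-3-1 model and an $SU(15)$ model, including beam effects. Cuypers, Davidson and Raidal [9] left the bilepton coupling $\kappa$ free and kept the neutral sector of the ESM.

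These analyses either fix the model or omit the $Z'$ bosons that usually accompany a gauge bilepton. Moreover, when $\kappa$ is free, elastic scattering at one energy off the resonance determines only $|\kappa|^2/(M_U^2-s)$.

Our goal is to find what the asymmetries imply when the gauge group, the couplings and the $Z'$ spectrum are all unknown. The main results are Eqs. (11)–(14). Relations between charged and neutral vector couplings are familiar from unitarity sum rules [10], which Babu, Julio and Zhang applied to general $W'$ models [11]. We know of no earlier statement of the inequality (11) or of its consequences for the asymmetries.

### B. Helicity cross sections and left-right asymmetries

Let $d\sigma_{ij}$ be the cross section for incoming helicities $i,j$. We put $y=\sin^2(\theta/2)$ and $\bar y=1-y$. Since the leptons are identical, $d\sigma_{RL}=d\sigma_{LR}$ and we may take $0<y\le 1/2$. In the notation of Ref. [6], the asymmetry with one polarized beam is

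$$
A_{RL}=\frac{d\sigma_{RR}-d\sigma_{LL}}{d\sigma_{RR}+d\sigma_{LL}+2\,d\sigma_{RL}},\tag{1}
$$

and those with two polarized beams are

$$
A_{R;RL}=\frac{d\sigma_{RR}-d\sigma_{RL}}{d\sigma_{RR}+d\sigma_{RL}},\qquad
A_{L;RL}=\frac{d\sigma_{LR}-d\sigma_{LL}}{d\sigma_{LR}+d\sigma_{LL}}.\tag{2}
$$

At $\theta=90^\circ$ we combine the last two into

$$
\rho=\left[\frac{8\,d\sigma_{RL}}{\sqrt{d\sigma_{RR}\,d\sigma_{LL}}}\right]^{1/2}
=\left[64\,\frac{1-A_{R;RL}}{1+A_{R;RL}}\,\frac{1+A_{L;RL}}{1-A_{L;RL}}\right]^{1/4}.\tag{3}
$$

We work at tree level and neglect the lepton mass.

Section II treats neutral exchange alone, and Sec. III adds the bileptons. Section IV contains our conclusions. The amplitudes and the proofs are given in Appendices A–D.

## II. Left-right asymmetries with neutral vector bosons

Let the neutral vector bosons $V=\gamma,Z,Z',\dots$ couple to the electron through

$$
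\mathcal L_V=\sum_V V_\mu\left(g_L^V\,\bar e_L\gamma^\mu e_L+g_R^V\,\bar e_R\gamma^\mu e_R\right).\tag{4}
$$

We define

$$
D_{ij}(Q^2)=\sum_V\frac{g_i^Vg_j^V}{Q^2+M_V^2},\qquad G=\sqrt{D_{RR}D_{LL}}.\tag{5}
$$

The Cauchy–Schwarz inequality gives $|D_{RL}|\le G$. From Appendix A,

$$
\begin{aligned}
\frac{d\sigma_{ii}}{dy}&=\frac{s}{4\pi}\left[D_{ii}(ys)+D_{ii}(\bar ys)\right]^2,\qquad i=R,L,\\
\frac{d\sigma_{RL}}{dy}&=\frac{s}{4\pi}\left[\bar y^2|D_{RL}(ys)|^2+y^2|D_{RL}(\bar ys)|^2\right].
\end{aligned}\tag{6}
$$

### A. $e^-e^-$ fixed target experiments

Write $s_W=\sin\theta_W$ and $c_W=\cos\theta_W$. In the ESM, $(g_R^Z)^2-(g_L^Z)^2=-g^2(1-4s_W^2)/4c_W^2$. For $s\ll M_Z^2$, Eq. (6) then gives the result of Ref. [3],

$$
A_{RL}=-\frac{G_Fs}{\sqrt2\,\pi\alpha}\,\frac{y\bar y\,(1-4s_W^2)}{1+y^4+\bar y^4}.\tag{7}
$$

### B. $e^-e^-$ collider experiments

Take $\sqrt s=300$ GeV, $\theta=90^\circ$ and $s_W^2=0.231$. The ESM values of $Q^2D_{ij}/e^2$ are $1.254$, $1.344$ and $0.705$ for $ij=RR$, $LL$ and $RL$. Hence $A_{RL}=-0.067$ and $\rho=0.54$.

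Extra neutral bosons change these numbers. However, for any number of them, with any masses and couplings, Appendix C gives

$$
d\sigma_{RL}\le\left(y^4+\bar y^4\right)\sqrt{d\sigma_{RR}\,d\sigma_{LL}}.\tag{8}
$$

Equality holds in QED. In particular, neutral vector exchange always gives $\rho\le1$.

## III. Left-right asymmetries in bilepton models

Consider now a gauge theory with any compact gauge group, broken by scalar vacuum expectation values that preserve color and electric charge. We make two assumptions.

**(i)** No colorless field has an electric charge of magnitude larger than 2.

**(ii)** Scalar exchange between electrons is negligible.

The minimal 3-3-1 model satisfies (i). Assumption (ii) is appropriate when the electron Yukawa couplings are proportional to its mass, as in Ref. [6]. Kinetic mixing, mass mixing among the vector bosons, and mixing of the electron with other leptons are all arbitrary.

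The doubly charged vector bosons couple through

$$
\mathcal L_U=\sum_U\kappa_U\,U^{++}_\mu\,\overline{(e^c)_L}\,\gamma^\mu e_L+\text{H.c.}\tag{9}
$$

Only bileptons with $\kappa_U\ne0$ are counted below. We define

$$
B(s)=\sum_U\frac{|\kappa_U|^2}{M_U^2-s-iM_U\Gamma_U},\qquad
D_U(Q^2)=\sum_U\frac{|\kappa_U|^2}{Q^2+M_U^2}.\tag{10}
$$

Bilepton exchange replaces $D_{RL}$ by $D_{RL}-B(s)$ in Eq. (6) and changes nothing else.

It therefore affects only the denominator of $A_{RL}$. If bileptons are simply added to the ESM, then $-0.070<A_{RL}<0$ at the point used in Sec. II B, for all bilepton parameters. We thus do not reproduce the value $-0.099$ quoted in Ref. [6].

In a gauge theory the couplings (4) and (9) are not independent. We prove in Appendix B that (i) implies

$$
\boxed{\,D_U(Q^2)\le\sqrt{D_{RR}(Q^2)\,D_{LL}(Q^2)}+D_{RL}(Q^2)\quad\text{for all }Q^2>0.\,}\tag{11}
$$

A bilepton cannot be made stronger or lighter at will unless the neutral exchange grows with it.

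### A. $e^-e^-$ colliders: arbitrary lepton mixing

Appendix C turns Eq. (11) into a bound on the cross sections. At every energy and angle, and for any widths,

$$
\frac{d\sigma_{RL}}{\sqrt{d\sigma_{RR}\,d\sigma_{LL}}}\le\bar y^4\Lambda(y)^2+y^4\Lambda(\bar y)^2,\qquad
\Lambda(y)=\max_U\frac{M_U^2+(1+2y)s}{|M_U^2-s|}.\tag{12}
$$

No coupling appears on the right-hand side. At $90^\circ$ the bound reads

$$
\boxed{\,\rho\le\max_U\frac{M_U^2+2s}{|M_U^2-s|}.\,}\tag{13}
$$

Suppose that $\rho>1$ is measured at a single energy. By Eq. (8) a vector bilepton must exist. By Eq. (13) at least one bilepton satisfies

$$
\frac{\rho-2}{\rho+1}\le\frac{M_U^2}{s}\le\frac{\rho+2}{\rho-1}.\tag{14}
$$

The upper limit uses no perturbativity bound on $\kappa_U$. The lower limit is informative when $\rho>2$.

As an example, take the amplitudes of the ESM plus one narrow bilepton with $|\kappa|^2=g^2/2$. For $s\gg M_Z^2$,

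$$
\rho=s_W\left|1-\frac{c_W^2}{2s_W^2}\,\frac{s}{M_U^2-s}\right|.
$$

This exceeds 1 for all $\sqrt s>0.81M_U$. At $\sqrt s=0.95M_U$ it equals $6.9$. From that number alone, Eq. (14) gives $0.78<M_U/\sqrt s<1.23$.

The bound (13) is optimal under (i) and (ii), for every $s/M_U^2\neq1$. To see this, take the group $SU(2)\times U(1)$, with $(e^c,e)_L$ a doublet and with a Higgs doublet of charges $(2,0)$. Let the $U(1)$ coupling be much smaller than the $SU(2)$ coupling $g_2$. Photon exchange is then negligible. The massive neutral boson has mass $M_U$ and $g_L=g_R=-g_2/2$, while $|\kappa|^2=g_2^2/2$. Thus $G=D_{RL}=D_U/2$, and Eq. (13) becomes an equality for a narrow $U$.

The same holds if $e_L$ and $e^c_L$ mix with singlets and belong to the doublet with probabilities $q$ and $p$. Then $G$, $D_{RL}$ and $D_U$ are all multiplied by $pq$, and $d\sigma_{RR}/d\sigma_{LL}=(p/q)^4$. The bound is therefore approached for every value of this ratio as well.

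Requiring the full electroweak group can improve Eq. (13) by at most a factor $8/5$. Take $SU(3)\times SU(2)\times U(1)$, as in Ref. [12], with the leptons in triplets. Break it to the electroweak group with three scalar triplets of equal expectation value, and let the $SU(3)$ coupling $g_3$ dominate. The heavy octet is then degenerate, with $\sum g_L^2=\sum g_R^2=g_3^2/3$, $\sum g_Lg_R=g_3^2/6$ and $|\kappa|^2=g_3^2/2$. This gives $\rho=(M_U^2+5s/4)/|M_U^2-s|$.

### B. $e^-e^-$ colliders: diagonal neutral currents

Equation (13) limits the bilepton signal from above. A lower limit follows from one further assumption, which also holds in the minimal 3-3-1 model.

**(iii)** No neutral vector boson turns the electron into a different fermion.

Write $v_V=(g_R^V+g_L^V)/2$, $a_V=(g_R^V-g_L^V)/2$ and $S=\sum_Vv_V^2$. Let $\bar M^2=\sum|\kappa_U|^2M_U^2/\sum|\kappa_U|^2$, which is $M_U^2$ for a single bilepton. If any $\kappa_U$ is nonzero, Appendix D gives

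$$
\sum_Vv_Va_V=0,\qquad \sum_U|\kappa_U|^2=2|K|^2S,\qquad \sum_Vv_V^2M_V^2\le S\bar M^2.\tag{15}
$$

Here $|K|\le1$ is a flavor mixing element, the $\mathcal K_{ee}$ of Ref. [6]. It has modulus 1 for flavor diagonal bileptons.

These relations hold because $(e^c,e)_L$ is, up to flavor mixing, a doublet of a gauged $SU(2)$. That structure is built into Weinberg's $SU(3)$ model [13] and the minimal 3-3-1 model. Here it follows from $\kappa_U\ne0$. We draw four consequences, neglecting widths and taking the photon to be the only massless $V$.

*Parity is restored.* The first relation gives

$$
D_{RR}-D_{LL}=-\frac{4}{Q^2}\sum_V\frac{v_Va_VM_V^2}{Q^2+M_V^2}.
$$

Hence $A_{RL}=O(1/s)$ at fixed angle above all the vector boson masses, however small $\kappa_U$ is. In the ESM, with or without an added $U$, it tends to a nonzero constant.

*The asymmetries (2) reach 100% below the resonance.* Below the lightest bilepton, convexity gives $B\ge2S|K|^2/(\bar M^2-s)$. Also $D_{RL}(s/2)\le2S/s$, because $g_Lg_R\le v^2$. The difference $D_{RL}(s/2)-B(s)$ tends to $+\infty$ as $s\to0$ and to $-\infty$ at the first pole. Its first zero $s_0$ thus lies below that pole and obeys

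$$
s_0\le\frac{\bar M^2}{1+|K|^2}.\tag{16}
$$

At $s_0$ and $90^\circ$ we have $d\sigma_{RL}=0$, so $A_{R;RL}=1$ and $A_{L;RL}=-1$. The destructive interference is already present in the cross sections of Refs. [5,9]. Equation (16) places its zero at or below $\bar M/\sqrt2$ for every gauge group when $|K|=1$.

*Neutral bosons cannot cancel the signal.* Let a superscript 0 denote $\gamma$ and $Z$ exchange with their physical couplings, for which $D^0_{RL}>0$. At $90^\circ$ put

$$
\epsilon=\max_{ij}\left|\sqrt{d\sigma_{ij}/d\sigma^0_{ij}}-1\right|.
$$

The $Z'$ contributions obey $0\le\delta D_{ii}\le\epsilon D^0_{ii}$, so $|\delta D_{RL}|\le\epsilon G^0$ by Cauchy–Schwarz. For $s<s_0$ we also have $D_{RL}-B\ge(1-\epsilon)D^0_{RL}$. Therefore $B\le\epsilon(G^0+D^0_{RL})$. Finally,

$$
G^0+D^0_{RL}\le\tfrac12(D^0_{RR}+D^0_{LL})+D^0_{RL}\le 4S/s.
$$

Comparing with the lower bound on $B$ gives

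$$
\epsilon\ge\frac{|K|^2\,s}{2(\bar M^2-s)}\qquad(s<s_0).\tag{17}
$$

For instance, suppose the three cross sections agree with the ESM to 1% at all energies up to $\sqrt s$. Then flavor diagonal bileptons need $\bar M\gtrsim10\sqrt s$, whatever $Z'$ bosons exist.

*A $Z'$ must exist.* Assume in addition that there are no doubly charged leptons. Appendix D then gives $S\ge g^2/4$. With the ESM couplings of $\gamma$, $Z$ and $W$,

$$
g^2/4-e^2-v_Z^2=3g^2(1-4s_W^2)/16c_W^2>0,
$$

so some $Z'$ has $v\neq0$. By Eq. (15) the lightest one obeys $M_{Z'}^2\le\bar M^2S/(S-e^2-v_Z^2)$. The right-hand side decreases with $S$, and hence

$$
M_{Z'}^2\le\frac{4c_W^2}{3(1-4s_W^2)}\,\bar M^2.\tag{18}
$$

With an equality sign this is the mass relation of the minimal 3-3-1 model [14], which fails for other Higgs sectors [8]. As an inequality it holds throughout the present class.

The minimal model also checks Eq. (15). Its $Z'$ has $g_R=2g_L$ and $g_L^2=g^2(1-4s_W^2)/12c_W^2$ [7]. This cancels the $Z$ term in $\sum v_Va_V$ and gives $S=g^2/4$. When electroweak breaking is neglected, the third relation is saturated.

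### C. $\mu^\pm\mu^\pm$ colliders

The proofs use only the charge of the lepton, so Eqs. (8)–(18) hold for muons when the assumptions do. For positive muons the helicity labels are interchanged.

At fixed angle the mass corrections are of order $m_\mu^2/s$ or $m_\mu^2/M^2$, where $M$ is the mass of an exchanged massive boson. At 300 GeV in the ESM they are of order $10^{-6}$ at most. They cannot produce the large difference between electron and muon asymmetries quoted in Ref. [6].

## IV. Conclusions

The sensitivity of the Møller asymmetries to a vector bilepton can be stated without choosing a gauge group. Neutral vector bosons give $\rho\le1$. A larger value requires a bilepton with a mass in the interval (14), and the underlying bound (13) is optimal. With diagonal neutral currents, a bilepton also forces $A_{RL}$ to vanish at high energy, produces the zero (16), and shifts the polarized cross sections by at least the amount (17).

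The assumptions cannot simply be dropped. In the $SU(2)\times U(1)$ example, a Higgs multiplet of isospin $j\ge1$ with charges $0,2,\dots,4j$ gives $M_{Z'}^2=2jM_U^2$, which violates Eq. (11). Scalars with large Yukawa couplings change the asymmetries directly [4,9].

All our results are at tree level. Loop corrections are important for $A_{RL}$ [4,15] and for Eq. (18), because both involve the small factor $1-4s_W^2$. The quantity $\rho$ has no such suppression. Any correction that is a product of one factor for each external lepton cancels in it. We have not computed the remaining corrections.

## Appendix A: Invariant amplitudes

Write all fermions as left-handed fields, and absorb the couplings into the Hermitian generators $T^b$ of the mass eigenstates. Up to a phase, vector exchange gives

$$
\mathcal M(ij\to kl)=2s\sum_b\left[\frac{T^b_{ki}T^b_{lj}}{t-M_b^2}+\frac{T^b_{li}T^b_{kj}}{u-M_b^2}\right],\tag{A1}
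$$

with $t=-ys$ and $u=-\bar ys$. Let $L$ and $C$ be the unit vectors representing $e_L$ and $e^c_L$. Then

$$
g_L^V=\langle L|T^V|L\rangle,\qquad g_R^V=-\langle C|T^V|C\rangle,\qquad \kappa_U=\langle C|T^U|L\rangle,\tag{A2}
$$

where $T^U=(T^1+iT^2)/\sqrt2$ is the combination of charge 2.

Taking all four legs equal gives $\mathcal M_{ii;ii}=-2s[D_{ii}(-t)+D_{ii}(-u)]$. For $LC\to LC$ the two numerators in Eq. (A1) are $-g_L^Vg_R^V$ and $|\kappa_U|^2$. Crossing the $C$ legs exchanges $s$ and $u$, so

$$
\mathcal M_{LR;LR}=2u\,[D_{RL}(-t)-B(s)],\qquad \mathcal M_{LR;RL}=2t\,[D_{RL}(-u)-B(s)].\tag{A3}
$$

Here we have inserted the widths. The forward amplitude has a positive imaginary part, which checks the sign of $B$. The cross sections follow from $d\sigma/dy=\sum|\mathcal M|^2/16\pi s$.

## Appendix B: The propagator inequality

Let $\mathfrak g_n$ be the complex span of the colorless generators of electric charge $n$. The gauge kinetic term defines a Hermitian product that is invariant:

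$$
([Y,A],A')=(A,[Y^\dagger,A']).
$$

Write the scalars as real fields, with vacuum expectation value $\phi$. The vector boson mass matrix is the quadratic form $\|A\phi\|^2$, and $\|A^\dagger\phi\|=\|A\phi\|$ because $\phi$ is real.

The generators of the mass eigenstates are orthonormal and diagonalize

$$
N(A)=Q^2(A,A)+\|A\phi\|^2,
$$

with eigenvalues $Q^2+M_b^2$. By Cauchy–Schwarz, any linear form $f$ on $\mathfrak g_n$ satisfies

$$
\sum_b\frac{|f(T^b)|^2}{Q^2+M_b^2}=\max_{0\ne A\in\mathfrak g_n}\frac{|f(A)|^2}{N(A)},\tag{B1}
$$

where the sum runs over the mass eigenstates in $\mathfrak g_n$. We may therefore choose $X\in\mathfrak g_2$ with

$$
D_U=|\langle C|X|L\rangle|^2/N(X).
$$

We construct from $X$ a neutral generator to use as a trial vector in Eq. (B1).

By (i), $\mathfrak g_{-2}\oplus\mathfrak g_0\oplus\mathfrak g_2$ is a subalgebra. It is the complexification of a compact algebra, and it has three grades. Harish-Chandra's theorem on strongly orthogonal roots [16] applies to such an algebra. It states that every nonzero $X\in\mathfrak g_2$ can be written as

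$$
X=\sum_ix_iE_i,\qquad x_i>0,\quad E_i\in\mathfrak g_2,
$$

where $E_i$, $E_i^\dagger$ and $H_i=[E_i,E_i^\dagger]$ generate mutually commuting $SU(2)$ algebras with $[H_i,E_i]=2E_i$. For unitary groups this is the singular value decomposition. Our trial vector is

$$
H=\sum_ix_iH_i\in\mathfrak g_0.
$$

### 1. Kinetic term

A rotation by $90^\circ$ in each $SU(2)$ takes $E_i+E_i^\dagger$ into $H_i$. It thus takes $X+X^\dagger$ into $H$. Generators of different charge are orthogonal, so

$$
(H,H)=2(X,X).\tag{B2}
$$

### 2. Mass term

The electric charge operator minus $\sum_iH_i$ commutes with all the $SU(2)$'s. Decompose the complexified colorless scalars of even charge into orthogonal irreducible multiplets of these $SU(2)$'s, each with a definite value of that operator.

In a multiplet with spins $j_i$, the charges cover an interval of length $4\sum j_i$. By (i), $\sum j_i\le1$. We evaluate

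$$
\Delta=\|X\phi\|^2+\|X^\dagger\phi\|^2-\|H\phi\|^2
$$

on the neutral part of each possible multiplet.

- For a singlet, $\Delta=0$.
- For a doublet of one $SU(2)$, the neutral state is the upper or the lower one. Then $\|H\phi\|^2$ equals one of the first two terms and the other vanishes, so $\Delta=0$.
- For a triplet of one $SU(2)$, the charges are $2,0,-2$. Then $H\phi=0$, so $\Delta\ge0$.
- For a doublet of both $SU(2)_i$ and $SU(2)_j$, the charges are $2,0,0,-2$, so $\phi=\alpha|{\uparrow\downarrow}\rangle+\beta|{\downarrow\uparrow}\rangle$. Then

$$
\begin{aligned}
\Delta&=|x_j\alpha+x_i\beta|^2+|x_i\alpha+x_j\beta|^2-(x_i-x_j)^2(|\alpha|^2+|\beta|^2)\\
&=2x_ix_j|\alpha+\beta|^2\ge0.
\end{aligned}
$$

Summing over the multiplets gives

$$
\|H\phi\|^2\le2\|X\phi\|^2.\tag{B3}
$$

With Eq. (B2), this shows that $N(H)\le2N(X)$.

### 3. Lepton couplings

By (i), $E_iC=0$ and $E_i^\dagger L=0$. Hence

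$$
p_i\equiv\langle C|H_i|C\rangle=\|E_i^\dagger C\|^2,\qquad q_i\equiv-\langle L|H_i|L\rangle=\|E_iL\|^2.
$$

Also $E_i^2=0$ on the colorless fermions of charge $\pm1$, so these form only singlets and doublets of $SU(2)_i$. On them $E_i^\dagger E_i$ is a projector and $E_i=E_iE_i^\dagger E_i$. It follows that

$$
|\langle C|E_i|L\rangle|\le\|E_i^\dagger C\|\,\|E_i^\dagger E_iL\|=\sqrt{p_iq_i}.
$$

With $p=\sum x_ip_i$ and $q=\sum x_iq_i$, Cauchy–Schwarz gives

$$
|\langle C|X|L\rangle|^2\le pq.\tag{B4}
$$

### 4. Proof of Eq. (11)

For $\lambda>0$, apply Eq. (B1) on $\mathfrak g_0$ to $f(A)=\langle L|A|L\rangle-\lambda\langle C|A|C\rangle$, with trial vector $H$:

$$
D_{LL}+2\lambda D_{RL}+\lambda^2D_{RR}\ge\frac{(q+\lambda p)^2}{N(H)}\ge\frac{4\lambda pq}{2N(X)}\ge2\lambda D_U.
$$

Choosing $\lambda=\sqrt{D_{LL}/D_{RR}}$ gives Eq. (11).

## Appendix C: Bounds on the cross sections

Fix $Q^2=ys$, with $0<y<1$ for the moment, and put

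$$
d_U=\frac{|\kappa_U|^2}{Q^2+M_U^2},\qquad z_U=\frac{M_U^2+s+2Q^2+iM_U\Gamma_U}{M_U^2-s-iM_U\Gamma_U}.
$$

Since $B=\frac12\sum_Ud_U(1+z_U)$, we have

$$
D_{RL}-B=\left(D_{RL}-\tfrac12D_U\right)-\tfrac12\sum_Ud_Uz_U.
$$

The inequality $D_{RL}\le G$ and Eq. (11) together say that $|D_{RL}-\frac12D_U|\le G-\frac12D_U$. A nonzero width moves $|z_U|$ towards 1, so $|z_U|\le\Lambda(y)$. As $\Lambda\ge1$,

$$
|D_{RL}(ys)-B|\le\left(G-\tfrac12D_U\right)+\tfrac12\Lambda(y)D_U\le\Lambda(y)\,G(ys).\tag{C1}
$$

Without bileptons the same bound holds with $\Lambda=1$, and (i) is not needed.

Now take $y\le1/2$ and write $G_1=G(ys)$ and $G_2=G(\bar ys)$. By Cauchy–Schwarz,

$$
[D_{RR}(ys)+D_{RR}(\bar ys)]\,[D_{LL}(ys)+D_{LL}(\bar ys)]\ge(G_1+G_2)^2.
$$

With $w=G_1/(G_1+G_2)$, Eqs. (6) and (C1) give

$$
\frac{d\sigma_{RL}}{\sqrt{d\sigma_{RR}\,d\sigma_{LL}}}\le\bar y^2\Lambda(y)^2w^2+y^2\Lambda(\bar y)^2(1-w)^2.\tag{C2}
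$$

By Eq. (5), $G$ is nonincreasing and $Q^2G$ is nondecreasing in $Q^2$. Hence $1/2\le w\le\bar y$.

The definition of $\Lambda$ gives $\bar y\Lambda(y)\ge y\Lambda(\bar y)$, so the right-hand side of Eq. (C2) increases with $w$ on this interval. Its value at $w=\bar y$ is the bound (12). For $\Lambda=1$ it is the bound (8).

## Appendix D: Sum rules

Assumption (iii) says that $L$ and $C$ are eigenvectors of every $T^V$. In this appendix let $X$ be the unit generator proportional to $\sum_U\kappa_U^*T^U$. Then $(X,A)$ is proportional to $\langle C|A|L\rangle$ for $A\in\mathfrak g_2$, and $\|X\phi\|^2=\bar M^2$.

By Eq. (A2), $\langle C|[T^V,A]|L\rangle=-2v_V\langle C|A|L\rangle$. Invariance of the product then gives

$$
[T^V,X]=-2v_VX,\qquad [X,X^\dagger]=-2\sum_Vv_VT^V.
$$

It follows that

$$
E=\frac{X}{\sqrt{2S}},\qquad H=[E,E^\dagger]=-\frac1S\sum_Vv_VT^V\tag{D1}
$$

satisfy $[H,E]=2E$ and generate an $SU(2)$.

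As in Appendix B, the leptons of charge $\pm1$ form singlets and doublets. The states $L$ and $C$ are eigenvectors of $H$, and $K\equiv\langle C|E|L\rangle$ is nonzero. Hence

$$
HL=-L,\qquad HC=C,\qquad \|EL\|=1.
$$

The three relations (15) now follow.

1. The two eigenvalue equations read $\sum v_Vg_L^V=S=\sum v_Vg_R^V$. Their difference gives $\sum v_Va_V=0$.
2. We have $\sum|\kappa_U|^2=|\langle C|X|L\rangle|^2=2S|K|^2$. Since $\|EL\|=1$, we get $|K|\le1$, with equality when $EL\propto C$.
3. Equation (B3) applied to $E$ reads $\sum v_V^2M_V^2/S^2\le\bar M^2/S$.

It remains to show that $S\ge g^2/4$ when there are no doubly charged leptons. Put $T_i=\sum_Vg_i^VT^V$ for $i=L,R$, so that $H=-(T_L+T_R)/2S$. For $A\in\mathfrak g_0$ we have $(T_L,A)=\langle L|A|L\rangle$ and $(T_R,A)=-\langle C|A|C\rangle$. By (iii) these forms vanish on commutators, so $T_L$ and $T_R$ commute with all of $\mathfrak g_0$.

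The quadratic form $\|YL\|^2$ on $\mathfrak g_1$ is invariant under the transformations generated by $T_L$ and $T_R$. Its maximum over unit generators is therefore attained at some $Y$ with $[T_i,Y]=\tau_iY$. Invariance of the product gives $(T_i,[Y,Y^\dagger])=\tau_i$. Since $Y^\dagger L=0$ and $YC=0$, we obtain

$$
\|YL\|^2=-\tau_L,\qquad \|Y^\dagger C\|^2=-\tau_R.
$$

The $W$ boson shows that the maximum is at least $g^2/2$, so $YL\neq0$. This state is a neutral lepton. It is annihilated by $E$ and $E^\dagger$, and hence by $H$. Since $HL=-L$, we must have $[H,Y]=Y$, that is, $-\tau_L-\tau_R=2S$. Therefore

$$
\frac{g^2}{2}\le\|YL\|^2\le\|YL\|^2+\|Y^\dagger C\|^2=2S.
$$
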